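\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}

\begin{document}
\title{Sharp estimates for all coefficients in $H^p$ with $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We determine the norm $C(k,p)$ of the $k$th Taylor coefficient on $H^p$ for every $k\geq1$ and every $0<p<1$. It equals $u(0)^{1-1/p}$, where $u$ is the largest subharmonic minorant of $|e^z/s_k(z)|^{p/(1-p)}$ and $s_k$ is the $k$th Taylor polynomial of $e^z$. The extremal function is unique up to rotations, and we describe it both by a conformal map and by a finite algebraic system.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mathbb{D}$ be the unit disc and $\mathbb{T}$ its boundary. An analytic function $f(z)=\sum_{n\geq0}a_nz^n$ in $\mathbb{D}$ belongs to the Hardy space $H^p$ when
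\[\|f\|_{H^p}^p=\sup_{0<\varrho<1}\int_0^{2\pi}|f(\varrho e^{i\theta})|^p\,\frac{d\theta}{2\pi}\]
is finite. Given $k\geq1$, we write $L_k(f)=a_k$ and study
\begin{equation}\label{eq:extremal}
	C(k,p)=\sup\left\{\mre L_k(f)\,:\,\|f\|_{H^p}=1\right\},
\end{equation}
the best constant in the inequality $|a_k|\leq C\|f\|_{H^p}$. The supremum is attained, by Montel's theorem, and the rotations $f(z)\mapsto e^{-ik\theta}f(e^{i\theta}z)$ take extremals to extremals. Since $C(k,p)=1$ for $p\geq1$, we assume throughout that $0<p<1$.

The problem goes back to Hardy and Littlewood \cite{HL32}, who showed that $C(k,p)=O(k^{1/p-1})$. Kulikov's contractive embedding theorem \cite{Kulikov22}, combined with an observation in \cite[Sec.~5.4]{BS20}, gives the explicit bound
\[C(k,p)\leq\frac{\Gamma(k/2+1/p)}{\Gamma(k/2+1)\Gamma(1/p)}.\]
Few exact values are known. Bondarenko, Brevig, Saksman and Seip \cite{BBSS} found $C(1,p)$, and Brevig and Saksman \cite{BS20} found $C(2,p)$ and $C(3,2/3)$. Their results are
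\[C(1,p)^2=C(2,p)=\frac{2}{p}\left(1-\frac{p}{2}\right)^{\frac{2}{p}-1},\qquad C(3,2/3)^2=\frac{2(1103+33\sqrt{33})}{1153},\]
and in these cases the extremal is unique up to rotations. The remaining values are listed as an open problem in \cite[Sec.~1.2]{CHJL26}.

Brevig and S{\o}vik \cite{BSo26} recently confirmed the two conjectures of \cite{BS20} by proving that every extremal is outer, and hence is the power $2/p$ of a polynomial of degree $k$ without zeros in $\mathbb{D}$. This polynomial solves a non-linear system of equations from \cite{BS20}. In general the system has several inequivalent solutions without zeros in $\mathbb{D}$, so it remains to decide which of them are extremal.

Our main result solves \eqref{eq:extremal} for all $k$ and $p$. Set $s_k(z)=\sum_{n=0}^k z^n/n!$.

\begin{theorem}\label{thm:main}
	Let $k\geq1$ and $0<p<1$. There is a largest subharmonic function $u$ in $\mathbb{C}$ satisfying
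	\begin{equation}\label{eq:obstacle}
		u(z)\leq\left|\frac{e^z}{s_k(z)}\right|^{\frac{p}{1-p}},
	\end{equation}
	and for this function
	\[C(k,p)=u(0)^{1-\frac{1}{p}}.\]
	The set $\Omega$ where \eqref{eq:obstacle} is strict is a bounded Jordan domain with analytic boundary, containing the origin and the zeros of $s_k$. Let $\Phi\colon\mathbb{D}\to\Omega$ be the conformal map with $\Phi(0)=0$ and $\Phi'(0)>0$, and let $\zeta_1,\ldots,\zeta_k$ be the zeros of $s_k\circ\Phi$. Up to rotations, the only extremal in \eqref{eq:extremal} is
	\[f=\left(\frac{Q}{\|Q\|_{H^2}}\right)^{\frac{2}{p}},\qquad\text{where}\qquad Q(z)=\prod_{j=1}^k(1-\zeta_jz).\]
\end{theorem}

The polynomial $Q$ can also be recognized by a finite test, which involves no comparison with other solutions of the system. For $h(z)=\sum_{j=0}^k b_jz^j$ we put
\[W_h(z)=\sum_{0\leq l<j\leq k}b_j\overline{b_l}\,z^{j-l},\]
so that $|h|^2=\|h\|_{H^2}^2+2\mre W_h$ on $\mathbb{T}$.

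\begin{theorem}\label{thm:algebraic}
	Let $k\geq1$ and $0<p<1$. The polynomial of Theorem~\ref{thm:main} is the only polynomial $Q(z)=1+\beta_1z+\cdots+\beta_kz^k$ with $\beta_k>0$ and $W_Q'(0)>0$ such that
	\begin{equation}\label{eq:system}
		\beta_kQ(z)^{\frac{2}{p}-1}=z^k\overline{Q(1/\overline{z})}+O(z^{k+1})
	\end{equation}
	and such that neither $Q$ nor $W_Q'$ vanishes in $\mathbb{D}$. Its coefficients are real and depend real-analytically on $p$, and $C(k,p)=\beta_k^{-1}\|Q\|_{H^2}^{2-2/p}$.
\end{theorem}

As an application we compute the third constant in the whole range.

\begin{theorem}\label{thm:C3p}
	Let $0<p<1$ and $q=2/p-1$. Let $\gamma$ be the unique zero in the interval $(0,2/q)$ of
	\[T(x)=2q(2q-1)x^3-3(5q-1)x^2-6(q-2)x+12,\]
	and set $t=1-(q-1)\gamma/2$. Then
	\[C(3,p)=\frac{q}{\sqrt{t}}\left(1+\frac{\gamma^2}{t}+\gamma^2+\frac{t}{q^2}\right)^{1-\frac{1}{p}},\]
	and the extremal is given by $Q(z)=1+\gamma t^{-1/2}z+\gamma z^2+q^{-1}t^{1/2}z^3$.
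\end{theorem}

The main new step is Lemma~\ref{lem:key}, which turns the second variation at an extremal into the statement that $W_Q'$ has no zeros in the closed disc. This makes the extremal non-degenerate, so it can be followed as $p$ varies, and the function $e^z/s_k(z)$ appears in the limit $p\to0$. The plan of proving uniqueness by non-degeneracy and continuation is borrowed from the work of Frank and Lenzmann \cite{FL13} on ground states. The connection between Loewner chains and obstacle problems is familiar from Hele-Shaw flows, see \cite{GV06} and, for non-univalent flows, \cite{GL14}.

Section~\ref{sec:prelim} deals with the first and second variations. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and deduce the other two theorems in Section~\ref{sec:algebraic}. A few remarks are collected in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}
We fix $k\geq1$ and use the parameters
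\[q=\frac{2}{p}-1>1\qquad\text{and}\qquad r=\frac{p}{1-p}=\frac{2}{q-1}.\]
Let $\Pi$ be the space of polynomials of degree at most $k$, with the inner product and norm $\|\cdot\|$ of $H^2$. For $v$ in $\Pi$ we set $v^*(z)=z^k\overline{v(1/\overline{z})}$, so that $L_k(v_1v_2^*)=\langle v_1,v_2\rangle$. The notation $F\equiv G$ means that $F-G=O(z^{k+1})$ at the origin.

We call $h$ in $\Pi$ \emph{critical} (for $q$) if $h$ has no zeros in $\mathbb{D}$, if $h(0)>0$, and if
\begin{equation}\label{eq:critical}
	h^q\equiv h^*.
\end{equation}
Powers of $h$ are taken to be positive at the origin. The coefficient of $z^k$ in a critical $h$ is $h(0)^q>0$. We associate with $h$ the number $m=\|h\|^2$ and the functions
\[W=W_h,\qquad U=m+2\mre W,\qquad \kappa=\frac{h^*}{h^q},\qquad g=(q+1)zh'-kh.\]
Thus $U$ is the Poisson integral of $|h|^2$, and $\kappa\equiv1$. We also define a conjugate-linear Hankel operator $A$ on $\Pi$ by $(Av)^*\equiv h^{q-1}v$. Since
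\[\langle v_1,Av_2\rangle=L_k(h^{q-1}v_1v_2)=\langle v_2,Av_1\rangle,\]
the operator $A$ is self-adjoint for the real inner product $\mre\langle\cdot,\cdot\rangle$. By \eqref{eq:critical} we have $Ah=h$, so $A$ preserves $h^\perp=\{v\in\Pi:\langle v,h\rangle=0\}$.

\begin{lemma}\label{lem:identities}
	If $h$ is critical, then $h$ has no zeros in $\overline{\mathbb{D}}$, $qAg=-g$, and
	\begin{equation}\label{eq:kappaprime}
		\kappa'=-(q-1)\frac{z^kW'}{h^{q+1}}.
	\end{equation}
	Moreover, with $\psi=zW'$ and $y=zh'\overline{h}$, we have on $\mathbb{T}$
	\begin{align}
		qy+\overline{y}-k|h|^2&=(q-1)\psi,\label{eq:id1}\\
		g\overline{h}&=q\psi-\overline{\psi}.\label{eq:id2}
	\end{align}
\end{lemma}

\begin{proof}
	Since $\kappa\equiv1$, the function
	\[E=-z^{1-k}h^{q+1}\kappa'=z^{1-k}\big(qh'h^*-h(h^*)'\big)\]
	is a polynomial vanishing at the origin. On $\mathbb{T}$ it equals $qy+\overline{y}-k|h|^2$. Differentiating $|h|^2=m+2\mre W$ along $\mathbb{T}$ gives $y-\overline{y}=\psi-\overline{\psi}$. Hence the polynomial $E-(q-1)\psi$ is real on $\mathbb{T}$ and vanishes at the origin, so it is zero. This proves \eqref{eq:kappaprime} and \eqref{eq:id1}. Adding $y-\overline{y}=\psi-\overline{\psi}$ to \eqref{eq:id1} gives \eqref{eq:id2}, which in turn yields
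	\begin{equation}\label{eq:id3}
		qh^*g+hg^*=(q^2-1)z^{k+1}W'.
	\end{equation}
	Since $h^*/h\equiv h^{q-1}$, we get $qh^{q-1}g\equiv-g^*$, that is $qAg=-g$.

	If $h$ vanished at a point of $\mathbb{T}$, then by \eqref{eq:id1} the positive harmonic function $U$ would vanish there together with its gradient. Hopf's lemma rules this out.
\end{proof}

In particular, $\kappa$ is analytic in a neighbourhood of $\overline{\mathbb{D}}$, with $k$ zeros in $\mathbb{D}$ and none on $\mathbb{T}$, and $U>0$ in $\overline{\mathbb{D}}$. We call a critical polynomial $h$ \emph{stable} if
\[\|Av\|\leq q^{-1}\|v\|\qquad\text{for every } v\in h^\perp.\]

The next lemma uses the following theorem of Brevig and S{\o}vik \cite[Thm.~1]{BSo26}: \emph{if $0<p<1$, if $L\neq0$ is a bounded linear functional on $H^p$, and if $\|f\|_{H^p}=1$ and $L(f)=\|L\|$, then $f$ is outer.} The derivation of \eqref{eq:critical} is as in \cite[Sec.~2]{BS20}.

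\begin{lemma}\label{lem:extremal}
	After a rotation, every extremal in \eqref{eq:extremal} has the form $(h/\|h\|)^{2/p}$, where $h$ is stable and $C(k,p)=m^{1-1/p}$.
\end{lemma}

\begin{proof}
	Write $C=C(k,p)$. An extremal $f$ is outer, and we rotate it so that $f(0)>0$. Then $F=f^{p/2}$ is a unit vector in $H^2$. By H\"older's inequality the functional $v\mapsto L_k(vF^q)$ has norm at most $C$ on $H^2$. It takes the value $C$ at $F$, so it equals $C\langle\cdot,F\rangle$. Testing on monomials, we find that $F$ is in $\Pi$ and that $F^q\equiv CF^*$. Hence $h=C^{-1/(q-1)}F$ is critical and $C=m^{(1-q)/2}=m^{1-1/p}$.

	Take $v$ in $h^\perp$. For small complex $\varepsilon$ the polynomial $h+\varepsilon v$ has no zeros in $\overline{\mathbb{D}}$, whence
	\[\mre L_k\big((h+\varepsilon v)^{q+1}\big)\leq m^{\frac{1-q}{2}}\big(m+|\varepsilon|^2\|v\|^2\big)^{\frac{q+1}{2}}.\]
	Both sides are $m+O(|\varepsilon|^2)$, and the terms of second order give $q|\langle v,Av\rangle|\leq\|v\|^2$. Since $A$ is self-adjoint on the real Hilbert space $h^\perp$, we conclude that $h$ is stable.
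\end{proof}

\begin{lemma}\label{lem:key}
	For a critical polynomial $h$, the following are equivalent.
	\begin{enumerate}
		\item[(a)] $h$ is stable.
		\item[(b)] $W'$ has no zeros in $\overline{\mathbb{D}}$.
		\item[(c)] $W'$ has no zeros in $\mathbb{D}$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Assume (a). Write $h=\sum_{j=0}^kb_jz^j$, fix $\zeta$ on $\mathbb{T}$, and define $v$ in $\Pi$ by $v\equiv zh/(\zeta-z)$. Then $v\neq0$ and $(Av)^*\equiv zh^*/(\zeta-z)$, so
	\[v=\sum_{n=0}^k\Big(\sum_{l<n}b_l\zeta^{l-n}\Big)z^n\qquad\text{and}\qquad Av=\sum_{n=0}^k\Big(\sum_{j>n}b_j\zeta^{j-n}\Big)z^n.\]
	In what follows $W$, $\psi$ and $y$ are evaluated at $\zeta$. We read off that $\langle h,v\rangle=W$ and that
	\begin{align*}
		\langle Av,v\rangle&=\sum_{l<j}(j-l-1)\,b_j\overline{b_l}\zeta^{j-l}=\psi-W,\\
		\|Av\|^2&=\sum_{j,l}\min(j,l)\,b_j\overline{b_l}\zeta^{j-l}=\mre(y-\psi),\\
		\|v\|^2&=\sum_{j,l}\big(k-\max(j,l)\big)\,b_j\overline{b_l}\zeta^{j-l}=k|h(\zeta)|^2-\mre(y+\psi).
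	\end{align*}
	The real part of \eqref{eq:id1} therefore says that $\|v\|^2=q\|Av\|^2$. Now decompose $v=\overline{W}h/m+v_0$ with $v_0$ in $h^\perp$, so that $Av=Wh/m+Av_0$. By stability,
	\[\frac{|W|^2}{m}+\|v_0\|^2=q\frac{|W|^2}{m}+q\|Av_0\|^2\leq q\frac{|W|^2}{m}+\frac{\|v_0\|^2}{q},\]
	which simplifies to $\|v_0\|^2\leq q|W|^2/m$. Since $v\neq0$, it follows that $W\neq0$. Using stability once more, we obtain
	\begin{equation}\label{eq:riccati}
		\left|\psi-W-\frac{W^2}{m}\right|=|\langle Av_0,v_0\rangle|\leq\frac{|W|^2}{m}.
	\end{equation}

	Consider the function $\omega=W/(m+W)$. Since $|m+W|^2-|W|^2=mU>0$, it is analytic and of modulus less than $1$ in $\overline{\mathbb{D}}$. We have shown that it has no zeros on $\mathbb{T}$, and \eqref{eq:riccati} can be rewritten as
	\[\left|\frac{z\omega'}{\omega}-1\right|\leq|\omega|<1\qquad\text{on }\mathbb{T}.\]
	The number of zeros of $\omega$ in $\mathbb{D}$ is the mean value of $z\omega'/\omega$ over $\mathbb{T}$, so it must equal $1$. By Rouch\'e's theorem, $z\omega'=mzW'/(m+W)^2$ also has exactly one zero in $\overline{\mathbb{D}}$. This proves (b), which trivially implies (c).

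	Assume (c). The following argument is the easy half of the Adamyan--Arov--Krein theorem \cite{AAK71}. The function $B=z^{k-1}\overline{W'(1/\overline{z})}/W'(z)$ is a finite Blaschke product, possibly constant, and \eqref{eq:id2} gives
	\[gh^*=W'\cdot(qz^{k+1}-B).\]
	By Rouch\'e's theorem the right-hand side has $k+1$ zeros in $\mathbb{D}$. Hence $g$ has exactly one zero $a$ in $\mathbb{D}$, and $a\neq0$ since $g(0)=-kh(0)$. If $v$ in $\Pi$ vanishes at $a$, then the rational function $g^*v/g$ is in $H^2$ and has norm $\|v\|$. As $q(Av)^*\equiv-g^*v/g$, we get $\|Av\|\leq\|v\|/q$ for such $v$. Given $v$ in $h^\perp$, we choose $c$ so that $v+ch$ vanishes at $a$ and find that
	\[\|Av\|^2+|c|^2m\leq q^{-2}\big(\|v\|^2+|c|^2m\big).\]
	Since $q>1$, this implies (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We will show that every stable polynomial produces the function $u$ and can be recovered from it.

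\subsection*{Continuation in $q$}
The first step is to embed a given stable polynomial in a family.

\begin{lemma}\label{lem:continuation}
	If $h$ is stable for $q_0>1$, then there is a real-analytic family $(h_q)_{1<q<\infty}$ such that $h_q$ is stable for $q$ and $h_{q_0}=h$.
\end{lemma}

\begin{proof}
	Let $X$ be the set of pairs $(h,q)$ with $q>1$ and $h$ stable for $q$. Near a point of $X$, the solutions of \eqref{eq:critical} are the critical points in $\Pi$ of the real-analytic function
	\[J_q(h)=\frac{\mre L_k(h^{q+1})}{q+1}-\frac{\|h\|^2}{2},\]
	whose Hessian is $qA-I$. We claim that its kernel at a point of $X$ is the real line spanned by $ig$. This line lies in the kernel by Lemma~\ref{lem:identities}. Conversely, suppose that $qAv=v$. From $v^*\equiv qh^{q-1}v$ and $g^*\equiv-qh^{q-1}g$ we see that
	\[z^{-k}(v^*g+g^*v)\qquad\text{and}\qquad z^{-k}(qh^*v-hv^*)\]
	are polynomials vanishing at the origin. The first equals $2\mre(v\overline{g})$ on $\mathbb{T}$, so it is zero. By \eqref{eq:id2} and Lemma~\ref{lem:key}, $g$ has no zeros on $\mathbb{T}$, and hence $v=i\chi g$ on $\mathbb{T}$ for a real function $\chi$. By \eqref{eq:id3}, the second polynomial then equals $i(q^2-1)\chi zW'$ on $\mathbb{T}$. Since $W'$ has no zeros in $\overline{\mathbb{D}}$, the real function $\chi$ extends analytically to $\overline{\mathbb{D}}$. It is therefore constant, and the claim follows.

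	For small real $\theta$, the function $J_q$ is invariant under $h(z)\mapsto e^{-ik\theta}h(e^{i(q+1)\theta}z)$. The orbit through $h$ has tangent $ig$, which is transversal to the real hyperplane $S=\{v\in\Pi:\mim v(0)=0\}$ whenever $h(0)>0$. Thus critical points of $J_q|_S$ are critical points of $J_q$, and by the claim the Hessian of $J_q|_S$ is non-degenerate on $X$. The absence of zeros of $h$ and $W'$ in $\overline{\mathbb{D}}$ is an open condition. By the implicit function theorem and Lemma~\ref{lem:key}, the set $X$ is locally the graph of a real-analytic function of $q$.

	It remains to check that the projection $X\to(1,\infty)$ is proper, since it is then a covering of an interval. Let $(h_n,q_n)$ be points of $X$ with $q_n\to q\in(1,\infty)$. Along a subsequence $F_n=h_n/\|h_n\|$ converges, and the limit has no zeros in $\mathbb{D}$ by Hurwitz's theorem. By \eqref{eq:critical}, the number $\|h_n\|^{1-q_n}$ is the norm of the $k$th Taylor polynomial of $F_n^{q_n}$, so it has a finite positive limit. Hence $h_n$ converges to a polynomial $h$ which is critical for $q$. Since $W_h$ has degree $k$, Hurwitz's theorem shows that $W_h'$ has no zeros in $\mathbb{D}$. By Lemma~\ref{lem:key}, $h$ is stable.
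\end{proof}

\subsection*{A Loewner equation}
We fix a family as in Lemma~\ref{lem:continuation}, so that $W$, $U$ and $\kappa$ depend on $q$, and we set
\[V=|\kappa|^{-r}\qquad\text{and}\qquad w=z^{-k}hh^*.\]
By \eqref{eq:kappaprime} we have
\begin{equation}\label{eq:gradients}
	\partial_z\log V=\frac{W'}{w},\qquad\text{while}\qquad\partial_z\log U=\frac{W'}{U}.
\end{equation}
On $\mathbb{T}$, each of $U$, $V$ and $w$ equals $|h|^2$. Consequently
\begin{equation}\label{eq:contact}
	V-U=0\qquad\text{and}\qquad\nabla(V-U)=0\qquad\text{on }\mathbb{T}.
\end{equation}
The only zero of $z\kappa'$ in $\overline{\mathbb{D}}$ is a zero of order $k+1$ at the origin, and $\partial_q\kappa\equiv0$. Hence
\[P(z,q)=\frac{\partial_q\kappa}{z\kappa'}\]
is smooth, and analytic in $z$, in a neighbourhood of $\overline{\mathbb{D}}\times(1,\infty)$. By construction, $\kappa$ is constant along the trajectories of
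\begin{equation}\label{eq:loewner}
	\frac{dz}{dq}=-zP(z,q).
\end{equation}

\begin{lemma}\label{lem:loewner}
	We have $\mre P>0$ in $\overline{\mathbb{D}}$, and $U^{1/r}$ is strictly decreasing along the trajectories of \eqref{eq:loewner} in $\mathbb{D}$.
\end{lemma}

\begin{proof}
	In polar coordinates $z=\varrho e^{i\theta}$, differentiation along trajectories is given by
	\[D=\partial_q-(\mre P)\,\varrho\,\partial_\varrho-(\mim P)\,\partial_\theta.\]
	Since $D\kappa=0$ and $r=2/(q-1)$, we have $(q-1)DV=-V\log V$ near $\mathbb{T}$. The function $DU=\partial_qU-2\mre(zPW')$ is harmonic, and it agrees with $DV$ on $\mathbb{T}$ because \eqref{eq:contact} holds for every $q$. Hence $(q-1)DU=-M$, where $M$ is the harmonic function with boundary values $U\log U$. We obtain
	\begin{equation}\label{eq:DVU}
		(q-1)D(V-U)=M-V\log V.
	\end{equation}
	The function $U\log U-M$ is strictly subharmonic and vanishes on $\mathbb{T}$. It is therefore negative in $\mathbb{D}$, and its radial derivative on $\mathbb{T}$ is positive by Hopf's lemma.

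	We apply $\partial_\varrho$ to \eqref{eq:DVU} on $\mathbb{T}$. By \eqref{eq:contact}, both $\partial_q\partial_\varrho(V-U)$ and $\partial_\theta\partial_\varrho(V-U)$ vanish there, while $\partial_\varrho^2(V-U)=\Delta V=4|W'|^2/U$. The result is
	\[4(q-1)\frac{|W'|^2}{U}\mre P=\partial_\varrho(U\log U-M)>0\qquad\text{on }\mathbb{T},\]
	and the first assertion follows from the minimum principle. For the second, we compute
	\[D\left(\frac{q-1}{2}\log U\right)=\frac{U\log U-M}{2U}<0\qquad\text{in }\mathbb{D}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:minorant}
	For every $q>1$ we have $U<V$ in $\mathbb{D}$.
\end{lemma}

\begin{proof}
	The function $G=U^{1/r}|\kappa|=(U/V)^{1/r}$ is continuous in $\overline{\mathbb{D}}$ and equals $1$ on $\mathbb{T}$. We must show that $G<1$ in $\mathbb{D}$.

	Suppose first that $q\leq3$, so that $r\geq1$. If the assertion fails, then $G$ attains its maximum at a point $a$ in $\mathbb{D}$, and $G(a)\geq1$. Since $W'(a)\neq0$, we get from \eqref{eq:gradients} that $1/w(a)=1/U(a)$. In particular $a\neq0$. The function $w\cdot(\kappa-1)$ is analytic in $\overline{\mathbb{D}}$, so the Poisson integral of the boundary function $w\kappa$ is $w\cdot(\kappa-1)+U$. Its value at $a$ is $U(a)\kappa(a)$. On $\mathbb{T}$, the function $w\kappa$ has modulus $U^{1-1/r}$, and its argument is not constant because its winding number is $k$. The triangle inequality and Jensen's inequality now give
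	\[U(a)|\kappa(a)|<U(a)^{1-1/r},\]
	which contradicts $G(a)\geq1$.

	Suppose next that $q>3$, and let $z$ be a point of $\mathbb{D}$ with $\kappa(z)\neq0$. We follow the trajectory of \eqref{eq:loewner} through $(z,q)$ backwards, until it meets $\mathbb{T}$ or the parameter reaches $3$. At that moment $G\leq1$. By Lemma~\ref{lem:loewner}, $G$ is strictly decreasing along this trajectory, so $G<1$ at $(z,q)$.
\end{proof}

\subsection*{The limit $q\to\infty$}
Set $K(z)=e^{-z}s_k(z)$, and note that $K'(z)=-z^ke^{-z}/k!$.

\begin{lemma}\label{lem:model}
	If $h$ is stable, then $\kappa=K\circ\varphi$ in $\overline{\mathbb{D}}$, where $\varphi$ is univalent in a neighbourhood of $\overline{\mathbb{D}}$ and $\varphi(0)=0$.
\end{lemma}

\begin{proof}
	Let $h=h_{q_0}$ as in Lemma~\ref{lem:continuation}, and write $h_q/h_q(0)=1+\sum_{j=1}^k\beta_jz^j$. All estimates below refer to $q\to\infty$, with constants depending on $k$. Integrating \eqref{eq:id2} over $\mathbb{T}$ gives
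	\[(q+1)\sum_{j=1}^kj|\beta_j|^2=k\Big(1+\sum_{j=1}^k|\beta_j|^2\Big),\]
	so $\max_j|\beta_j|\asymp q^{-1/2}$. The $j$th coefficient of $W/h_q(0)^2$ is therefore $\beta_j+O(1/q)$. Since $W'$ has degree $k-1$ and no zeros in $\mathbb{D}$, its coefficients are bounded by $2^{k-1}|W'(0)|$. It follows that $|\beta_1|\asymp q^{-1/2}$. With $c_q=q\beta_1$ we get $|c_q|\asymp q^{1/2}$ and
	\[\left(\frac{h_q(z/c_q)}{h_q(0)}\right)^q=\left(1+\frac{z}{q}+O(q^{-3/2})\right)^q\longrightarrow e^z\]
	locally uniformly in $\mathbb{C}$. By \eqref{eq:critical}, the $k$th Taylor polynomial of the left-hand side is $h_q^*(z/c_q)/h_q(0)^q$, which must then converge to $s_k$. Hence $K_q(z)=\kappa_q(z/c_q)$ converges to $K$ locally uniformly in $\mathbb{C}$.

	Let $\sigma_q(z)$ be the solution of \eqref{eq:loewner} with $\sigma_{q_0}(z)=z$. Since $\mre P>0$, a trajectory starting in $\overline{\mathbb{D}}$ exists and lies in $\mathbb{D}$ for all $q>q_0$. By continuity, $\sigma_{q_0+1}$ maps some disc $|z|<R$ with $R>1$ into $\mathbb{D}$. For $q\geq q_0+1$ the functions $\varphi_q=c_q\sigma_q$ are thus univalent in this disc. They fix the origin and satisfy $K_q\circ\varphi_q=\kappa_{q_0}$ in $\overline{\mathbb{D}}$. Since $K_q\equiv1$, this implies
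	\[K_q^{(k+1)}(0)\,\varphi_q'(0)^{k+1}=\kappa_{q_0}^{(k+1)}(0)\neq0.\]
	As $K_q^{(k+1)}(0)\to-1$, we see that $|\varphi_q'(0)|$ has a finite positive limit. The class of normalized univalent functions is compact, so along a sequence $\varphi_q$ converges locally uniformly in $|z|<R$ to a univalent function $\varphi$. In the limit, $K\circ\varphi=\kappa_{q_0}$.
\end{proof}

\subsection*{End of the proof of Theorem~\ref{thm:main}}
Let $h$ be any stable polynomial. At least one exists by Lemma~\ref{lem:extremal}. Take $\varphi$ from Lemma~\ref{lem:model} and put $\Omega=\varphi(\mathbb{D})$. This is a bounded Jordan domain with analytic boundary. It contains the origin, and it contains all zeros of $s_k$ because $\kappa$ has $k$ zeros in $\mathbb{D}$. The right-hand side of \eqref{eq:obstacle} is $|K|^{-r}$, and $|K|^{-r}\circ\varphi=V$. Define
\[u=\begin{cases}U\circ\varphi^{-1}&\text{in }\Omega,\\ |K|^{-r}&\text{in }\mathbb{C}\setminus\Omega.\end{cases}\]
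This function is harmonic in $\Omega$ and subharmonic outside $\overline{\Omega}$. By \eqref{eq:contact} the two pieces agree to first order on $\partial\Omega$, so Green's formula shows that $u$ is subharmonic in $\mathbb{C}$. By Lemma~\ref{lem:minorant} it satisfies \eqref{eq:obstacle}, with strict inequality precisely in $\Omega$. Any subharmonic minorant of $|K|^{-r}$ is at most $u$ outside $\Omega$, and then also in $\Omega$ by the maximum principle. Hence $u$ is the largest one. In particular, $u$ and $\Omega$ do not depend on $h$. Since $u(0)=U(0)=m$, Lemma~\ref{lem:extremal} gives
\[C(k,p)=u(0)^{1-1/p}.\]

We turn to the extremals. The function $|K|$ is symmetric about the real axis, and hence so is $\Omega$. Thus $\Phi$ has real coefficients and is increasing on $(-1,1)$. The non-real $\zeta_j$ come in conjugate pairs, and the real ones are negative since $s_k>0$ on $[0,\infty)$. It follows that $Q$ has real coefficients and a positive leading coefficient.

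We have $\varphi(z)=\Phi(\tau z)$ for some $\tau$ on $\mathbb{T}$. The zeros of $h^*$ are those of $\kappa$ in $\mathbb{D}$, namely $\overline{\tau}\zeta_1,\ldots,\overline{\tau}\zeta_k$. Since $h$ also has a positive leading coefficient, we conclude that
\begin{equation}\label{eq:allstable}
	h(z)=h(0)Q(\tau z)\qquad\text{and}\qquad\tau^k=1.
\end{equation}
By Lemma~\ref{lem:extremal}, every extremal is a rotation of $(Q/\|Q\|)^{2/p}$. \qed

\section{Proofs of Theorems~\ref{thm:algebraic} and \ref{thm:C3p}}\label{sec:algebraic}

\subsection*{Proof of Theorem~\ref{thm:algebraic}}
If $h$ is stable and $\eta^k=1$, then $h(\eta z)$ is stable by \eqref{eq:critical} and Lemma~\ref{lem:key}. We can therefore arrange that $\tau=1$ in \eqref{eq:allstable}. For every stable $h$, comparing the leading terms of $\kappa'=(K'\circ\varphi)\varphi'$ and \eqref{eq:kappaprime} gives
\[\tau\,\Phi'(0)^{k+1}=\varphi'(0)^{k+1}=\frac{k!\,(q-1)W'(0)}{h(0)^{q+1}},\]
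so $\tau=W'(0)/|W'(0)|$. Hence there is a stable $h$ with $W'(0)>0$, and every such $h$ is a positive multiple of $Q$.

Now let $F=1+\beta_1z+\cdots+\beta_kz^k$ with $\beta_k>0$. By Lemma~\ref{lem:key}, the polynomial $h=\beta_k^{1/(q-1)}F$ is stable if and only if $F$ satisfies \eqref{eq:system} and both $F$ and $W_F'$ are free of zeros in $\mathbb{D}$. No other positive multiple of $F$ can be critical. This proves the characterization of $Q$, and
\[C(k,p)=m^{1-1/p}=\big(\beta_k^{r}\|Q\|^2\big)^{1-1/p}=\beta_k^{-1}\|Q\|^{2-2/p}.\]
Along a family from Lemma~\ref{lem:continuation}, the root of unity $\tau=W'(0)/|W'(0)|$ varies continuously, so it is constant. Thus $Q$ is real-analytic in $p$. \qed

\subsection*{Proof of Theorem~\ref{thm:C3p}}
Write $Q=1+\beta z+\gamma z^2+\alpha z^3$, with real coefficients and $\alpha>0$. The system \eqref{eq:system} reads
\[\gamma=q\alpha\beta,\qquad\beta=q\alpha\gamma+\binom{q}{2}\alpha\beta^2,\qquad1=q\alpha^2+q(q-1)\alpha\beta\gamma+\binom{q}{3}\alpha\beta^3.\]
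If $\beta=0$, then $\gamma=0$ and $W_Q'(0)=0$, which Theorem~\ref{thm:algebraic} excludes. We may therefore divide the second equation by $\beta$, and with the first we get $q^2\alpha^2=1-(q-1)\gamma/2=t$. Hence $\alpha=\sqrt{t}/q$ and $\beta=\gamma/\sqrt{t}$. The third equation becomes
\[\left(1+\frac{\gamma}{2}-q\gamma^2\right)t=\frac{q(q-2)}{6}\gamma^3,\]
which is $T(\gamma)=0$. Since $T(0)=12$ and $T(2/q)=-4(q+1)/q^2$, the cubic has one zero in each of the intervals $(-\infty,0)$, $(0,2/q)$ and $(2/q,\infty)$. As $\gamma$ is continuous in $q$, it lies in the same one of these for every $q>1$. For $q=2$ we know from \cite[Thm.~2]{BS20} that $\gamma=(1+\sqrt{33})/8$, which lies in the middle interval. The value of $C(3,p)$ now follows from Theorem~\ref{thm:algebraic}. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{} Theorem~\ref{thm:main} does not give an elementary expression for the extremal, and expressions in real radicals like those in \cite{BS20} do not exist in general. For $k=3$ and $p=1/2$, the coefficient $\gamma=0.5900\ldots$ is a zero of $5x^3-7x^2-x+2$, an irreducible cubic with three real zeros. Here $C(3,1/2)\approx2.089$.

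\subsection{} The condition on $W_Q'$ is what singles out the extremal in Theorem~\ref{thm:algebraic}. For example, $1+q^{-1/2}z^k$ solves \eqref{eq:system} and has no zeros in $\mathbb{D}$, but it fails this condition when $k\geq2$. The proof shows that, up to rotations, the extremal is the only critical polynomial which passes the second derivative test.

\subsection{} Suffridge \cite{Suffridge90} considered \eqref{eq:extremal} for functions without zeros in $\mathbb{D}$. When $0<p<1$, this restriction changes neither the value nor the extremals, as shown in \cite{BSo26}. Theorems~\ref{thm:main} and \ref{thm:algebraic} therefore also solve his problem in this range, for every $k$.

\end{document}
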